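\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\O{\Omega}
\def\o{\omega}
\def\eps{\epsilon}
\def\L{\mathcal{L}}
\def\C{\mathcal{C}}
\def\R{\mathbb{R}}
\def\um{\underline{u}}
\def\uM{\overline{u}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Large solutions of the degenerate logistic equation]{Uniqueness and non-uniqueness of large solutions of the degenerate logistic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive solutions of the problem
$$\Delta u+\lambda u-\beta(x)u^p=0\quad\text{in }\O,\qquad u=+\infty\quad\text{on }\partial\O,$$
where $\O\subset\R^n$ is a bounded $C^2$ domain, $p>1$, $\lambda\in\R$, and $\beta\in C(\bar\O)$ is positive in $\O$ but may vanish on $\partial\O$. We settle the question whether the solution is unique for every such weight: this is true if $n=1$, and false in every domain if $n\ge2$. For weights that are small in a cone with vertex on $\partial\O$, we first give a necessary and sufficient criterion for uniqueness, in terms of two principal eigenvalues of the section of the cone. We then prove uniqueness for weights comparable to an arbitrary function of the distance to $\partial\O$, for smooth weights vanishing to finite order, and for weights decreasing towards $\partial\O$ in a cone of directions. A smooth weight with a single zero can have a continuum of solutions.
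\end{abstract}

\maketitle

\section{Introduction}

This article deals with the positive solutions of the logistic equation
\begin{equation}\label{eq}
\Delta u+\lambda u-\beta(x)u^p=0\quad\text{in }\O
\end{equation}
which satisfy
\begin{equation}\label{bc}
u(x)\to+\infty\quad\text{as}\quad d(x):=\dist(x,\partial\O)\to0 .
\end{equation}
They are called \emph{large solutions}. The weight $\beta$ is positive in $\O$ and is allowed to vanish on $\partial\O$. There is always a minimal large solution $\um$ and a maximal one $\uM$, and our purpose is to decide whether they must coincide.

The question comes from population dynamics. Consider a density $u(t,x)$ governed by
$$\partial_tu=\Delta u+\lambda u-\beta(x)u^p\quad\text{in }\R^+\times D,\qquad u=0\quad\text{on }\R^+\times\partial D,$$
in a habitat $D$ made of a crowded region $\O=\{\beta>0\}$ and of a refuge $\o$ around it, where $\beta\equiv0$. By \cite{FKLM,Ou}, a positive steady state exists \textbf{if and only if}
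\begin{equation}\label{classical}
\mu_1(\Delta+\lambda,D)<0<\mu_1(\Delta+\lambda,\o).
\end{equation}
Here $\mu_1(\mathcal E,\o)$ stands for the principal Dirichlet eigenvalue of $\mathcal E\phi+\mu\phi=0$ in $\o$. Coville \cite{Co} proved the corresponding criterion for nonlocal dispersal. For larger $\lambda$ the population grows without bound in the refuge, and in $\O$ it is asymptotically trapped between $\um$ and $\uM$, see \cite{DH,LG16}.

When $\beta>0$ on $\bar\O$, the equality $\um=\uM$ is classical \cite{BM,LN}. For degenerate weights it has been pursued since the end of the 1990s, and the second part of the monograph \cite{LG16} is devoted to it. It was proved for $\beta$ behaving like a power of $d$ in \cite{DH,GLS}, for variable powers in \cite{LG03}, for more general regular profiles in \cite{CR,LG06}, and under a condition of bounded oscillation in \cite{GM}. Nondecreasing functions of $d$ were treated in radial domains and on the half-line in \cite{CL,LG07}. L\'opez-G\'omez, Maire and V\'eron \cite{LMV}, following \cite{LM}, obtained uniqueness for weights which decrease towards $\partial\O$, provided that local barriers exist at the boundary points. Shishkov \cite{Sh} constructed such barriers when
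\begin{equation}\label{dini}
\beta\ge e^{-\varpi(d)/d}\qquad\text{with}\qquad\int_0\frac{\varpi(s)}{s}\,ds<\infty,
\end{equation}
and conjectured that this Dini condition is also necessary for uniqueness. For the related autonomous equation $\Delta u=f(u)$ we refer to \cite{Ki}.

Each of these results restricts the way in which $\beta$ vanishes. Multiple large solutions are known for weights that change sign \cite{GM2}. For a general positive weight, as far as we know, there was neither a proof of uniqueness nor a counterexample, in any dimension. We answer the question under the sole assumptions
\begin{equation}\label{hyp}
\begin{cases}
\O\subset\R^n\text{ is a bounded domain of class }C^2,\quad p>1,\quad\lambda\in\R,\\
\beta\in C(\bar\O),\quad\beta>0\text{ in }\O,
\end{cases}
\end{equation}
which are in force throughout. We write $f\asymp g$ when $f/g$ lies between two positive constants.

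Our approach is to look for a refuge at a single boundary point. Let $n\ge2$, and choose coordinates so that $0\in\partial\O$ with inner normal $e_n$. For $0<\alpha<\pi/2$ put
$$\o_\alpha:=\{\theta\in S^{n-1}:\theta_n>\cos\alpha\},\qquad\C_\alpha:=\{r\theta:r>0,\ \theta\in\o_\alpha\},$$
and consider a weight such that
\begin{equation}\label{cone}
\beta(x)\asymp\dist(x,\C_\alpha)^a+|x|^b\quad\text{in }\O,\qquad 0<a<b .
\end{equation}
It vanishes only at $0$, but at small scales the cone $\C_\alpha$ looks like a refuge. Let $\Delta_S$ be the Laplacian of the sphere, and for $s\in\{a,b\}$ set
$$\ell_s:=\frac{s+2}{p-1},\qquad\Lambda_s:=\ell_s(\ell_s+2-n).$$
Our first result is an optimal criterion, of the same form as \eqref{classical}.

\begin{theorem}\label{thm1}
Let $n\ge2$ and let $\beta$ satisfy \eqref{cone}. Then \eqref{eq} has more than one large solution \textbf{if and only if}
\begin{equation}\label{crit}
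\mu_1(\Delta_S+\Lambda_b,\o_\alpha)<0<\mu_1(\Delta_S+\Lambda_a,\o_\alpha).
\end{equation}
In that case there is a continuum of large solutions, and $\um(te_n)\asymp t^{-\ell_a}$, $\uM(te_n)\asymp t^{-\ell_b}$ as $t\to0^+$.
\end{theorem}

Given $p$ and $a$, condition \eqref{crit} holds if we take $\alpha$ small and then $b$ large. For instance,
$$\Delta u=\big((|x_1|-x_2)_++|x|^3\big)u^3$$
has a continuum of large solutions in the disc $B(e_2,1)\subset\R^2$.

We next show that no oscillation or decay in the normal variable alone can destroy uniqueness.

\begin{theorem}\label{thm2}
Assume that near each connected component of $\partial\O$ we have $\beta\asymp h(d)$ for some function $h$. Then the large solution is unique. In particular, it is unique for every weight when $n=1$.
\end{theorem}

Thus, for any given $\O$, $p$ and $\lambda$, uniqueness holds for all the weights allowed by \eqref{hyp} \textbf{if and only if} $n=1$. Among smooth weights, only a zero of infinite order can be an obstruction, and one such zero is enough.

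\begin{theorem}\label{thm3}
\begin{itemize}
\item[(i)] If $\beta$ is $C^\infty$ near $\bar\O$ and vanishes to infinite order at no point of $\partial\O$, then the large solution is unique. This covers every weight which is real analytic near $\bar\O$.
\item[(ii)] Let $n\ge2$ and $0\in\partial\O$. There is $\beta\in C^\infty(\R^n)$, positive in $\R^n\setminus\{0\}$, for which \eqref{eq} has a continuum of large solutions for all $p>1$ and $\lambda\in\R$. There is also such a $\beta\in C^\infty(\R^n)$ which is positive in $\O$ and zero elsewhere.
\end{itemize}
\end{theorem}

Our last result concerns weights which decrease towards the boundary. No lower bound on $\beta$ is required.

\begin{theorem}\label{thm4}
Assume that there are $c_0,\eta,\delta>0$ such that $\beta(y)\ge c_0\beta(x)$ whenever $x,y\in\O$, $d(x)<\delta$ and $|y-x-\eps\nabla d(x)|\le\eta\eps$ for some $\eps\in(0,\delta)$. Then the large solution is unique.
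\end{theorem}

Some comments are in order. By Theorem \ref{thm2}, the weight $e^{-\varpi(d)/d}$ gives uniqueness whether or not the integral in \eqref{dini} converges. So the Dini condition is not necessary in any $C^2$ domain; for monotone weights in a ball this already follows from \cite{LG07}. Conversely, the weights \eqref{cone} satisfy $\beta\ge c\,d^{\,b}$, so even a polynomial lower bound is not sufficient without some structural hypothesis. Theorem \ref{thm4} needs no barrier, but it does not contain \cite{LMV}, where one direction of monotonicity in each chart is enough and more general domains and nonlinearities are allowed. We do not claim a criterion valid for an arbitrary weight.

The idea behind Theorem \ref{thm1} is that of \cite[Section 3]{Co}, whose local version goes back to \cite{FKLM,Ou}. If the principal eigenvalue of the refuge is positive, it stays positive on a slightly larger set, and the eigenfunction of that set is a barrier. If it is not, no solution of the given size can absorb what enters the refuge from outside. We apply this to the section $\o_\alpha$, with the homogeneity of the solution in the role of the growth rate. The separable singular solutions that appear, and their critical exponent, are familiar from the theory of boundary singularities \cite{FV,GV}. We also borrow a convexity argument from Marcus and V\'eron \cite{MV}, the growth lemma technique of Landis, and Caffarelli's suprema over balls of variable radius \cite{Ca}.

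Section \ref{s-prel} gathers comparison tools and basic properties of $\um$ and $\uM$. The criterion of Theorem \ref{thm1} is established in Section \ref{s-crit}. Sections \ref{s-dist}, \ref{s-smooth} and \ref{s-mono} contain the proofs of Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}.

\section{Preliminaries}\label{s-prel}

We use the notation
$$\L:=\Delta+\lambda,\qquad\O^\eps:=\{x\in\O:d(x)>\eps\},\qquad M(x,\rho):=\sup_{B(x,\rho)\cap\O}\beta .$$
Solutions and comparison functions belong to $W^{2,q}_{loc}$ for all finite $q$. The letters $c,C$ denote positive constants which may change from line to line. We need the usual comparison principle in the following form.

\begin{proposition}\label{comp}
Let $D\subset\O$ be open, let $v\ge0$ and $w>0$ in $D$, and assume that $\limsup_{x\to\partial D}v/w\le K$.
\begin{itemize}
\item[(i)] If $\L v\ge c_1\beta v^p$ and $\L w\le c_2\beta w^p$ with $c_1,c_2>0$, then $v\le\max\{K,(c_2/c_1)^{1/(p-1)}\}\,w$.
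\item[(ii)] If $\L v\ge0\ge\L w$, then $v\le Kw$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K'$ exceed the asserted constant. The set $\{v/w>K'\}$ is relatively compact in $D$, and on it $\operatorname{div}(w^2\nabla(v/w))=w\L v-v\L w\ge0$. Testing with $(v/w-K')_+$ shows that it is empty.
\end{proof}

Comparison with $\big(\rho/(\rho^2-|y-x|^2)\big)^{2/(p-1)}$ gives the Keller--Osserman estimate \cite{Ke,Os}: if $u>0$ solves \eqref{eq} in $B(x,\rho)\subset\O$ and $\beta\ge m>0$ in that ball, then
\begin{equation}\label{KO}
u(x)\le C(m\rho^2)^{-1/(p-1)},\qquad C=C(n,p,\lambda,\operatorname{diam}\O).
\end{equation}
The extremal large solutions are obtained in the standard way.

\begin{theorem}[see \cite{DH,LG16}]\label{exist}
For $k\ge1$, equation \eqref{eq} has a unique positive solution $u_k\in C(\bar\O)$ equal to $k$ on $\partial\O$. As $k\to\infty$, $u_k$ increases to the minimal large solution $\um$. If $U_\eps$ is the minimal large solution in $\O^\eps$, then $U_\eps$ decreases to the maximal large solution $\uM$ as $\eps\downarrow0$.
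\end{theorem}

Nothing beyond \eqref{hyp} is needed here. Indeed, take a positive $\psi\in C^2(\bar\O)$ equal to $1-Ad^2$ near $\partial\O$, with $A>|\lambda|$. Then $\L\psi\le0$ near $\partial\O$, so the large multiples of $\psi$ are supersolutions, and this gives $u_k$. The rest follows from Proposition \ref{comp}, from \eqref{KO} and from interior estimates.

The next properties will be used repeatedly.

\begin{proposition}\label{prop}
\begin{itemize}
\item[(i)] If $\uM\le C\um$ near $\partial\O$, then $\uM=\um$.
\item[(ii)] If $\uM\ne\um$, there is a continuum of large solutions.
\item[(iii)] If $\beta_1\asymp\beta_2$ in $\O$, then uniqueness holds for $\beta_1$ if and only if it holds for $\beta_2$.
\item[(iv)] For all $x\in\O$ we have $\um(x)\ge c\,\big(d(x)^2M(x,5d(x))\big)^{-1/(p-1)}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We argue as in \cite{MV}. We have $\uM\le K\um$ in $\O$ for some $K\ge1$. Put $t=1/(2K)$ and $w=(1+t)\um-t\uM\ge\um/2$. By convexity $w^p\ge(1+t)\um^p-t\uM^p$, so $\L w\le\beta w^p$. Hence $u_k\le w$ for all $k$. This gives $\um\le w$, that is $\uM\le\um$.

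(ii) Let $\um(x_*)<m<\uM(x_*)$. For $t\in[0,1]$ let $u_{\eps,t}$ be the solution in $\O^\eps$ with boundary values $(1-t)\um+t\uM$. It lies between $u_{\eps,0}=\um$ and $u_{\eps,1}=\uM$, and it is continuous in $t$ by Proposition \ref{comp}. Choose $t_\eps$ with $u_{\eps,t_\eps}(x_*)=m$. A subsequence converges as $\eps\to0$ to a large solution with value $m$ at $x_*$.

(iii) Proposition \ref{comp}, applied to the approximations of Theorem \ref{exist}, shows that the two minimal solutions are comparable, and so are the two maximal ones. We conclude by (i).

(iv) We may assume that $\rho=d(x)$ is small. Let $\xi$ be the reflection of $x$ through its nearest boundary point, so that $B(\xi,\rho)\cap\O=\emptyset$. In $D=\O\cap B(\xi,3\rho)\subset B(x,5\rho)$, the function $v(y)=(\rho/|y-\xi|)^n-3^{-n}$ satisfies $0<v<1$ and
$$\L v\ge c\rho^{-2}\ge c\,\big(\rho^2M(x,5\rho)\big)^{-1}\beta v^p .$$
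Since $v/\um\to0$ on $\partial D$ and $v(x)=2^{-n}-3^{-n}$, Proposition \ref{comp} gives the result.
\end{proof}

\section{Optimal uniqueness criterion}\label{s-crit}

Here we prove Theorem \ref{thm1}, so $\beta$ satisfies \eqref{cone}. We write $x=r\theta$ and $\C_\sigma^R=\C_\sigma\cap B(0,R)$. For $0<\sigma<\pi/2$ let $\mu(\sigma)=\mu_1(\Delta_S,\o_\sigma)$, and let $\phi_\sigma$ be the positive eigenfunction with maximum $1$. The function $\mu$ is continuous, strictly decreasing and larger than $n-1$. The same is therefore true of the positive root $\gamma(\sigma)$ of $\gamma(\gamma+2-n)=\mu(\sigma)$. With $\gamma:=\gamma(\alpha)$, condition \eqref{crit} reads
$$\ell_a<\gamma<\ell_b .$$

Fix $\alpha_0\in(\alpha,\pi/2)$. Fix $R\in(0,1)$ so small that $|\lambda|R^2<1$, that $\C_{\alpha_0}^R\subset\O$, and that $d\asymp r$ in $\C_{\alpha_0}^R$. Since $\beta\le Cr^a$ and $d\le r$, Proposition \ref{prop}(iv) gives
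\begin{equation}\label{E1}
\um\ge c\,(d^2r^a)^{-1/(p-1)}\ge c\,r^{-\ell_a}\quad\text{in }\O .
\end{equation}
Next we apply \eqref{KO} in balls whose radius is a small multiple of $d$. For any $\sigma>\alpha$ and $R'>0$ we get
\begin{align}
\uM&\le C_{\sigma,R'}\,(d^2r^a)^{-1/(p-1)}&&\text{in }\O\setminus\C_\sigma^{R'},\label{E2}\\
\uM&\le C\,r^{-\ell_b}&&\text{in }\C_{\alpha_0}^R.\label{E3}
\end{align}
So uniqueness holds as soon as $\uM\le C\um$ in some $\C_\sigma^{R'}$ with $\sigma>\alpha$.

We use two families of separable functions. First, if $0<s<\gamma(\sigma)$, then for small $r$
\begin{equation}\label{sep}
\L(r^{-s}\phi_\sigma)=\big(s(s+2-n)-\mu(\sigma)+\lambda r^2\big)r^{-s-2}\phi_\sigma\le0\quad\text{in }\C_\sigma .
\end{equation}
Second, let $f_\sigma$ solve
$$(r^{n-1}f')'=r^{n-1}\big(\mu(\sigma)r^{-2}-\lambda\big)f\quad\text{in }(0,R],\qquad f(R)=1,\quad f'(R)=0 .$$
The coefficient on the right is positive, so $f_\sigma\ge1$. The origin is a regular singular point, with exponents $-\gamma(\sigma)$ and $\gamma(\sigma)+2-n>0$. Hence $f_\sigma\asymp r^{-\gamma(\sigma)}$, and $rf_\sigma'/f_\sigma\to-\gamma(\sigma)$ as $r\to0$. The function $H_\sigma:=f_\sigma(r)\phi_\sigma(\theta)$ satisfies $\L H_\sigma=0$ in $\C_\sigma^R$.

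The first lemma comes from enlarging the refuge.

\begin{lemma}\label{upper}
Assume that $\ell_a<\gamma$, and let $0\le\ell<\gamma$. There is $C_0$ such that every positive solution $u\le\uM$ of \eqref{eq} for which $r^\ell u$ is bounded in $\C_{\alpha_0}^R$ satisfies $u\le C_0r^{-\ell_a}$ in $\C_{\alpha_0}^R$.
\end{lemma}

\begin{proof}
Choose $m$ with $\max\{\ell,\ell_a\}<m<\gamma$, then $\alpha<\sigma<\sigma'<\alpha_0$ with $\gamma(\sigma')>m$. By \eqref{sep} there is $R'<R$ such that
$$w=(C_1r^{-\ell_a}+\eps r^{-m})\phi_{\sigma'}$$
satisfies $\L w\le0$ in $\C_\sigma^{R'}$ for all $C_1,\eps>0$. As $\phi_{\sigma'}\ge c$ on $\bar\o_\sigma$, \eqref{E2} lets us fix $C_1$, independent of $u$ and $\eps$, so that $\uM\le w$ on $\partial\C_\sigma^{R'}\setminus\{0\}$. Moreover $u/w\to0$ at the origin. Proposition \ref{comp}(ii) gives $u\le w$ in $\C_\sigma^{R'}$, and we let $\eps\to0$. The rest of $\C_{\alpha_0}^R$ is covered by \eqref{E2}.
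\end{proof}

The second lemma says when the refuge is filled to the highest level allowed by \eqref{E3}.

\begin{lemma}\label{lower}
If $\gamma<\ell_b$, then $\uM\ge c\,r^{-\ell_b}\phi_\alpha$ in $\C_\alpha$ near $0$. If $\gamma\le\ell_a$, the same bound holds for $\um$.
\end{lemma}

\begin{proof}
Let $j=\ell_b-\gamma>0$ and $\kappa=\min\{1,j(p-1)\}$. For $\eps\ge0$ put
$$z=(r^\kappa+\eps)^{-j/\kappa},\qquad\zeta=\frac{r^\kappa}{r^\kappa+\eps}\in(0,1],\qquad v_\eps=H_\alpha z .$$
Then $r\partial_rz=-j\zeta z$ and $(r\partial_r)^2z=\big(j^2\zeta^2-j\kappa\zeta(1-\zeta)\big)z\ge-j\zeta z$. Since $n-2-2\gamma<-2$, there is $R_1<R$ such that $n-2+2rf_\alpha'/f_\alpha\le-2$ for $r\le R_1$. Thus in $\C_\alpha^{R_1}$
$$r^2\L v_\eps=H_\alpha\Big[(r\partial_r)^2z+\Big(n-2+\frac{2rf'_\alpha}{f_\alpha}\Big)r\partial_rz\Big]\ge j\zeta v_\eps .$$
In the same set $r^2\beta v_\eps^{p-1}\le C(r^jz)^{p-1}=C\zeta^{j(p-1)/\kappa}\le C\zeta$. So there is $\eta>0$, independent of $\eps\ge0$, such that
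$$\L(\eta v_\eps)\ge\beta(\eta v_\eps)^p\quad\text{in }\C_\alpha^{R_1},\qquad\eta v_\eps\le\eta v_0<\um\quad\text{on }\bar\C_\alpha\cap\{r=R_1\}.$$
As $v_0$ vanishes on $\partial\C_\alpha\setminus\{0\}$, comparison in $\C_\alpha^{R_1}\cap\O^\delta$ gives $\eta v_0\le U_\delta$ for small $\delta$. Hence $\uM\ge\eta v_0\ge c\,r^{-\ell_b}\phi_\alpha$.

Now let $\gamma\le\ell_a$. Fix $\eps>0$ and let $D$ be the subset of $\C_\alpha^{R_1}$ where $\psi:=\eta v_\eps-\um>0$. We have $v_\eps\le C_\eps r^{-\gamma}\phi_\alpha$, and $\um\ge c\,r^{-\gamma}$ by \eqref{E1}. So $\phi_\alpha\ge c_\eps>0$ in $D$. Consequently there is $\sigma<\alpha$ such that $D\subset\C_\sigma$ and $\inf_D\phi_\sigma>0$. In $D$ we have $\L\psi\ge0$. Moreover $\psi/H_\sigma\to0$ on $\partial D$, including at the origin, because $\gamma(\sigma)>\gamma$. By Proposition \ref{comp}(ii), $D$ is empty. Letting $\eps\to0$ we obtain $\um\ge\eta v_0$.
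\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $\ell_a<\gamma<\ell_b$. Lemma \ref{upper}, applied with $\ell=0$ to the bounded solutions $u_k$, gives $\um\le C_0r^{-\ell_a}$ in $\C_{\alpha_0}^R$. Together with \eqref{E1}, \eqref{E3} and Lemma \ref{lower}, this yields the two rates stated in the theorem. Hence $\um\ne\uM$, and Proposition \ref{prop}(ii) provides the continuum.

To prove uniqueness in the other cases, we have to describe the solutions across $\partial\C_\alpha$. For $z\in\partial\C_\alpha\setminus\{0\}$ let $\nu$ be the unit normal pointing into the cone, and let $\rho=\eta_0|z|$. The constant $\eta_0\le1/6$ is fixed so small that
$$B(z+\rho\nu,\rho)\subset\C_\alpha,\qquad B(z-\rho\nu,\rho)\cap\C_\alpha=\emptyset,\qquad\bar B(z,3\rho)\subset\C_{\alpha_0}.$$
For small $|z|$ put $\delta=\rho^{(\ell_b+1)/(\ell_a+1)}\le\rho$. Let $F=F_z$ be the $C^1$ function on $\R$ which equals $|s|^{-\ell_a}$ for $s\le-\delta$ and is affine for $s\ge-\delta$.

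\begin{claim}\label{layer}
For $|z|$ small and $|s|\le\rho/2$ we have $\uM(z+s\nu)\le CF(s)$. If $\gamma\le\ell_a$, we also have $\um(z+s\nu)\ge cF(s)$. The constants do not depend on $z$ or $s$.
\end{claim}

We postpone the proof of the Claim. Near $0$, these normal segments cover a set $\C_{\sigma_+}\setminus\C_{\sigma_-}$ with $\sigma_-<\alpha<\sigma_+$.

\smallskip\noindent\textbf{Case 1: $\gamma\le\ell_a$.} Near $0$ we have $\uM\le C\um$ in $\C_{\sigma_-}$ by Lemma \ref{lower} and \eqref{E3}, and in $\C_{\sigma_+}\setminus\C_{\sigma_-}$ by the Claim. Uniqueness follows.

\smallskip\noindent\textbf{Case 2: $\gamma>\ell_b$.} By \eqref{E3}, Lemma \ref{upper} applies to $\uM$ with $\ell=\ell_b$. So $\uM\le C_0r^{-\ell_a}\le C\um$ in $\C_{\alpha_0}^R$, and uniqueness follows.

\smallskip\noindent\textbf{Case 3: $\gamma=\ell_b$.} Let $\ell=\ell_a(\ell_b+1)/(\ell_a+1)$, so that $\ell_a<\ell<\gamma$. For $s\le0$ we have $F(s)\le C\delta^{-\ell_a}=C\rho^{-\ell}$. The Claim and \eqref{E2} therefore give $\uM\le Cr^{-\ell}$ in $\C_{\alpha_0}^R\setminus\C_\alpha$. It suffices to extend this bound to $\C_\alpha$, since Lemma \ref{upper} then applies as in Case 2.

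Take $\sigma>\alpha$ with $\gamma(\sigma)>\ell$, and $R'<R$ such that \eqref{sep} holds with $s=\ell$ for $r\le R'$. For $A$ large, $\psi=\uM-Ar^{-\ell}\phi_\sigma$ is negative on $\partial\C_\alpha^{R'}\setminus\{0\}$. By Kato's inequality, $\L\psi_+\ge c\,r^b\psi_+^p$ in $\C_\alpha^{R'}$ in the sense of distributions. The function
$$Z(r)=\frac1{f_\alpha(r)}\int_{\o_\alpha}\psi_+(r\theta)\phi_\alpha(\theta)\,d\theta$$
is locally Lipschitz, vanishes near $R'$, and is bounded by \eqref{E3}. We test the inequality against $\phi_\alpha$, noting that $\psi_+$ vanishes near the lateral boundary. Jensen's inequality and the relation $(p-1)\gamma=b+2$ give
$$(r^{n-1}f_\alpha^2Z')'\ge c\,r^{n-1+b}f_\alpha^{p+1}Z^p\ge c\,r^{n-3-2\gamma}Z^p .$$
Hence $Z'\le0$. If $Z(r_0)>0$, then for almost every $r<r_0/2$
$$-r^{n-1}f_\alpha^2Z'(r)\ge c\,Z(r_0)^p\int_r^{2r}s^{n-3-2\gamma}\,ds .$$
This means $-Z'(r)\ge c/r$, which is impossible for a bounded function. So $\psi_+\equiv0$, as required.
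\end{proof}

\begin{proof}[Proof of the Claim]
We have $F''=\ell_a(\ell_a+1)|s|^aF^p\,\mathbf 1_{\{s<-\delta\}}$ and
$$F(s)\asymp(\delta+|s|)^{-\ell_a}\quad(s\le0),\qquad F(s)\asymp\rho^{-\ell_b-1}(\delta+s)\quad(s\ge0).$$
In particular $F(s-\delta)\asymp F(s)\asymp F(s')$ if $s'/s\asymp1$. Also $F\le C\rho F'$ when $|s|=O(\rho)$.

For $\xi=z\pm\rho\nu$, consider the annulus $\mathcal A=\{\rho/2<|y-\xi|<2\rho\}$ and the function
$$g(y)=\rho\big((\rho/|y-\xi|)^n-1\big).$$
In $\mathcal A$ we have $r\asymp d\asymp\rho$, $\ g/(\rho-|y-\xi|)\asymp1$, $\ |\nabla g|\asymp1$ and $\Delta g\ge c/\rho$.

For the upper bound take $\xi=z-\rho\nu$ and $w=F(-g)$. Then $\dist(y,\C_\alpha)\ge c\,g_+$, so for small $\rho$
$$\L w\le Cg_+^aw^p-c\rho^{-2}w+\lambda w\le C\beta w^p\quad\text{in }\mathcal A .$$
On the outer sphere $w\asymp\rho^{-\ell_b}$, and on the inner one $w\asymp\rho^{-\ell_a}$. By \eqref{E3} and \eqref{E2} respectively, $\uM\le Cw$ on both. Proposition \ref{comp} gives $\uM\le Cw$ in $\bar{\mathcal A}$, and $w(z+s\nu)\asymp F(s)$.

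For the lower bound take $\xi=z+\rho\nu$ and $w=F(g-\delta)$. Let $w_0$ be the value of $w$ on the outer sphere, and $v=w-w_0\ge0$. Now $\dist(y,\C_\alpha)\le Cg_-$. Moreover $w\le C\rho^{-\ell_b}$, that is $\rho^bw^{p-1}\le C\rho^{-2}$. Hence for small $\rho$
$$\L v\ge c\,g_-^aw^p+(c\rho^{-2}-|\lambda|)w\ge c\,(g_-^a+\rho^b)w^p\ge c\,\beta v^p .$$
On the inner sphere $\um\ge c\rho^{-\ell_b}\ge cv$ by Lemma \ref{lower}. Thus $v\le C\um$ in $\bar{\mathcal A}$. Finally $w_0\le C\rho^{-\ell_a}\le C\um$ by \eqref{E1}. So $w\le C\um$, and again $w(z+s\nu)\asymp F(s)$.
\end{proof}

\section{The uniqueness problem: The distance case}\label{s-dist}

We turn to Theorem \ref{thm2}. By Proposition \ref{prop}(i), it is enough to show that $\uM\le C\um$ near a given component of $\partial\O$. We compare both solutions with one solution of an ordinary differential equation.

\begin{proof}[Proof of Theorem \ref{thm2}]
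Replacing $h$ by the restriction of $\beta$ to one inner normal, we may assume that $h$ is continuous up to $0$ and positive elsewhere. Near our component $d$ is $C^2$, and we set $\kappa=1+\sup|\Delta d|$. We work in a strip $\{0<d<\delta\}$ along the component, so thin that $\beta\asymp h(d)$ there and $|\lambda|\delta e^{\kappa\delta}\le1$. Put $t=\delta-d$ and $g(t)=h(\delta-t)$. For $s>0$ let $V_s$ be the maximal solution in $[0,\delta)$ of
$$V''=g(t)V^p,\qquad V(0)=0,\quad V'(0)=s .$$
It is increasing and convex in $t$, and increasing in $s$.

\begin{claim}\label{ode}
There is at most one $s$ for which $V_s$ is defined on all of $[0,\delta)$ and is unbounded.
\end{claim}

We first deduce the theorem. Let $s^*$ be the supremum of those $s$ for which $V_s$ is bounded on $[0,\delta)$. By continuous dependence, $s^*>0$. By \eqref{KO}, the solutions which exist on $[0,\delta)$ are locally uniformly bounded. As $V_s(t)\ge st$, we get $s^*<\infty$, and $V_{s^*}$ exists on $[0,\delta)$. If $s>s^*$, then $V_s$ blows up at some $T_s<\delta$, for otherwise every slope in $(s^*,s]$ would have the property in the Claim. Finally $V_s\to V_{s^*}$ locally uniformly in $[0,\delta)$ as $s\to s^*$, and $T_s\to\delta$ as $s\downarrow s^*$.

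To absorb $\lambda$ and the curvature, define
$$V_s^\pm(t)=\int_0^te^{\mp\kappa\tau}V_s'(\tau)\,d\tau ,$$
and view these as functions of $x$. Then $V_s^\pm\asymp V_s$ uniformly in $s$, and $|\lambda|V_s^\pm\le e^{\mp\kappa t}V_s'$ by convexity and the choice of $\delta$. Since
$$\L V_s^\pm=e^{\mp\kappa t}\big(gV_s^p\mp\kappa V_s'-\Delta d\,V_s'\big)+\lambda V_s^\pm ,$$
we obtain $\L V_s^+\le C\beta(V_s^+)^p$ and $\L V_s^-\ge c\beta(V_s^-)^p$, with constants independent of $s$.

For $s<s^*$ the function $V_s^-$ is bounded and vanishes at $t=0$. So $V_s\le C\um$ in the strip, by Proposition \ref{comp}. For $s$ slightly above $s^*$, the function $V_s^+$ blows up at $T_s$ and is at least $cs^*\delta$ at $t=\delta/2$. So $\uM\le CV_s$ in $\{\delta/2<t<T_s\}$. Letting $s\to s^*$ from both sides, we find $\uM\le CV_{s^*}\le C\um$ for $d<\delta/2$.
\end{proof}

\begin{proof}[Proof of the Claim]
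Suppose that $u=V_{s_1}$ and $v=V_{s_2}$, with $s_1<s_2$, both blow up exactly at $\delta$. Let $q=(p+1)/2$, so that $1<q<p$. We multiply each equation by the derivative and use that $g$ is bounded. Together with convexity, this gives
\begin{equation}\label{energy}
u\le\delta u',\qquad u'\le Cu^q,\qquad v'\le Cv^q\qquad\text{on }[t_0,\delta),
\end{equation}
where $u(t_0)=1$. We will show that $v$ outgrows every power of $u$.

Since $(v'u-u'v)'\ge0$, the quotient $w=v/u$ is nondecreasing, and $w\ge s_2/s_1>1$. Choose $A>1$ so large that $\vartheta=(1-1/A)^{2/(p-1)}$ satisfies $\vartheta s_2/s_1>1$. Both $u$ and $u'$ increase to infinity, so we can define $t_k<t_k'<t_{k+1}$ by
$$u'(t_k')=Au'(t_k),\qquad u(t_{k+1})=Au(t_k').$$
Then $t_k\to\delta$. As $v''=w^pu''$, for $t\ge t_k'$ we have
$$v'(t)\ge w(t_k)^p\big(u'(t)-u'(t_k)\big)\ge(1-1/A)\,w(t_k)^pu'(t).$$
Integration over $[t_k',t_{k+1}]$ gives $w(t_{k+1})\ge(1-1/A)^2w(t_k)^p$, that is $\vartheta w(t_{k+1})\ge(\vartheta w(t_k))^p$. On the other hand, \eqref{energy} gives $u(t_{k+1})\le A^2\delta u'(t_k)\le Cu(t_k)^q$. Therefore
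$$\log v\ge\log w(t_k)\ge c\,p^k\quad\text{and}\quad\log u\le Cq^{k}\qquad\text{on }[t_k,t_{k+1}].$$

Let $m=(p-1)/4$. Since $q<p$, we have $u^p\le v^m$ on some interval $[T,\delta)$ with $T\ge t_0$. We integrate by parts, and use \eqref{energy} and $q+m-p=-m$. For $t>T$,
\begin{align*}
u'(t)-u'(T)\le\int_T^tgv^m=\int_T^tv''v^{m-p}&\le v'(t)v(t)^{m-p}+(p-m)\int_T^t(v')^2v^{m-p-1}\\
&\le Cv(t)^{-m}+C\int_T^tv^{-m-1}v'\le C .
\end{align*}
So $u'$ is bounded, a contradiction.
\end{proof}

\section{The uniqueness problem: The smooth case}\label{s-smooth}

This section is devoted to Theorem \ref{thm3}. Its first part is a consequence of the following statement, which requires no smoothness.

\begin{theorem}\label{thmRH}
The large solution is unique if there is $C$ such that
\begin{equation}\label{RH}
M(x,5\rho)\le C\rho^{-n}\int_{B(x,\rho)}\beta\qquad\text{for every ball }B(x,\rho)\subset\O .
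\end{equation}
\end{theorem}

\begin{proof}
Condition \eqref{RH} implies the doubling property $M(x,5\rho)\le CM(x,\rho)$ for $B(x,\rho)\subset\O$. Fix $x$ with $d=d(x)$ small, and put $Q(y)=d^2M(x,d)\,\uM(y)^{p-1}$. By doubling and Proposition \ref{prop}(i), (iv), it suffices to bound $Q(x)$ independently of $x$.

Iterating the doubling property, we find $N$ such that $M(y,\rho)\ge c(\rho/d)^NM(x,d)$ for $y\in B(x,d/2)$ and $\rho\le d/2$. Hence, if $y\in B(x,d/2)$ and $Q(y)$ is large, there is $\rho=\rho(y)$ with
\begin{equation}\label{scale}
\rho^2M(y,\rho)\,\uM(y)^{p-1}=1,\qquad\rho\le Cd\,Q(y)^{-1/(N+2)}\le d/4 .
\end{equation}

\begin{claim}
There is $\eta>0$, independent of $x$ and $y$, such that $\max_{\bar B(y,\rho)}\uM\ge(1+\eta)\uM(y)$.
\end{claim}

Granting this, suppose that $Q(x)$ is large. Start from $y_0=x$ and choose $y_{k+1}\in\bar B(y_k,\rho(y_k))$ with $\uM(y_{k+1})\ge(1+\eta)\uM(y_k)$. By \eqref{scale} the steps add up to at most $Cd\,Q(x)^{-1/(N+2)}<d/2$, so the construction never stops. Then $\uM$ is unbounded in $B(x,d/2)$, which is absurd.
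\end{proof}

\begin{proof}[Proof of the Claim]
Let $z=\uM(y+\rho\,\cdot)/\uM(y)$ and $V=\beta(y+\rho\,\cdot)/M(y,\rho)$ in the unit ball $B_1$. We may assume that $z\le2$. We have $\Delta z=(Vz^{p-1}-\lambda\rho^2)z$ and $0\le V\le1$, while $\int_{B_{1/5}}V\ge c$ by \eqref{RH}. Since $z(0)=1$, Harnack's inequality gives $z\ge c$ in $B_{1/5}$. If $G$ is the Green function of $B_1$ with pole $0$, then
$$\max_{\partial B_1}z\ge z(0)+\int_{B_1}G\,\Delta z\ge1+c-C\rho^2 .$$
This proves the Claim, because $\rho\le d$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) By compactness there is $m$ such that $\sum_{k\le m}|D^k\beta|\ge c$ on $\bar\O$. Let $P$ be the Taylor polynomial of degree $m$ of $\beta$ at $x\in\O$. All norms on polynomials of degree at most $m$ are equivalent, so for $\rho\le1$
$$\sup_{B(x,5\rho)}|P|\asymp\rho^{-n}\int_{B(x,\rho)}|P|\asymp\sum_{k\le m}|D^k\beta(x)|\rho^k\ge c\rho^m .$$
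As $\beta-P=O(\rho^{m+1})$ in $B(x,5\rho)$, \eqref{RH} holds for $\rho\le\rho_0$, for some $\rho_0>0$. For $\rho\ge\rho_0$ its right-hand side is bounded below, so it holds too. Theorem \ref{thmRH} applies.

(ii) We replace the cone by a cusp. Write $x=(x',t)$ with $t=x_n$, and set $y=x'/t^2$ for $t>0$. Let $T_j=\{0<t<R,\ |y|<j\}$, with $R$ small. Then $T_4\subset\O$, and $d\asymp|x|\asymp t$ in $T_4$. Let $\chi(x)=\chi_0(|y|)$ for $t>0$ and $\chi=0$ for $t\le0$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. The function $\chi$ is smooth off the origin, and near the origin its derivatives are bounded by powers of $1/|x|$. Hence
$$\beta=(1-\chi)e^{-1/\sqrt{|x|}}+e^{-1/|x|^2}$$
belongs to $C^\infty(\R^n)$. For the second weight, we multiply this one by $\exp(-\tilde d^{-1/2})$, where $\tilde d\asymp d$ is the regularised distance, and extend it by zero. In both cases
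$$\beta\le e^{-c/t^2}\quad\text{in }T_1,\qquad\beta\ge e^{-C/\sqrt t}\quad\text{in }T_4\setminus T_2 .$$

For a smooth function $g$ and a constant $L$, a direct computation gives, in $T_4$,
$$\L\big(e^{L/t}g(y)\big)=t^{-4}e^{L/t}\big(\Delta_yg+L^2g+O(t)\big).$$
Decreasing $R$ if necessary, we see that $w=e^{1/(4t)}(10-|y|^2)$ satisfies $\L w\le0$ in $T_3$. On $\{|y|=3\}$, estimate \eqref{KO} in balls of radius $t^2/2$ gives $\uM\le Ce^{C/\sqrt t}\le Cw$. So $u_k\le Cw$ on $\partial T_3\setminus\{0\}$, with $C$ independent of $k$, and $u_k/w\to0$ at $0$. By Proposition \ref{comp}(ii), $\um\le Cw$ in $T_3$.

Next let $g=(1-|y|^2)^2$. Since $\Delta_yg=8$ for $|y|=1$, there is $L\ge1$ such that $\Delta_yg+L^2g\ge1$ for $|y|\le1$. For small $R$, the function $v=e^{L/t}g(y)$ satisfies $\L v\ge v\ge\beta v^p$ in $T_1$, and it vanishes for $|y|=1$. Comparing it with $U_\eps$ in $T_1\cap\O^\eps$, we get $v\le C\uM$. Thus
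$$\um(te_n)\le Ce^{1/(4t)},\qquad\uM(te_n)\ge c\,e^{1/t},$$
and we conclude by Proposition \ref{prop}(ii).
\end{proof}

\section{The uniqueness problem: The monotone case}\label{s-mono}

It remains to prove Theorem \ref{thm4}. We push $\uM$ inwards along the whole boundary at once, so that no local barrier is needed. This displacement is not an isometry. As in \cite{Ca}, the resulting error is compensated by taking a supremum over small balls of variable radius.

\begin{proof}[Proof of Theorem \ref{thm4}]
The hypothesis is unchanged if $\beta$ is replaced by a comparable weight. By Proposition \ref{prop}(iii) we may thus assume that $\beta$ is smooth inside $\O$, so that $\um,\uM\in C^2(\O)$. We may also assume that $\eta\le1/2$. Fix a smooth vector field $X$ on $\R^n$ with $|X-\nabla d|\le\eta/3$ near $\partial\O$. Let $\varphi=\eta/3+Ad^2$, with $A$ to be chosen. Given $A$, there is $\delta_1<\delta$ such that
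$$\varphi\le2\eta/3,\qquad|\nabla\varphi|\le1,\qquad\Delta\varphi\ge A\qquad\text{in }S:=\{x\in\O:d(x)\le\delta_1\}.$$
For $x\in S$ and small $\eps$ let $B_x=\bar B(x+\eps X(x),\eps\varphi(x))$. Every $y\in B_x$ satisfies $|y-x-\eps\nabla d(x)|\le\eta\eps$. Hence $y\in\O$, $d(y)\ge d(x)+\eps/4$ and $\beta(y)\ge c_0\beta(x)$. By \eqref{bc}, the supremum
$$\tau:=\sup\big\{e^{\eps\varphi(x)}\,\uM(y)/\um(x):x\in S,\ y\in B_x\big\}$$
is therefore attained at some $(x_0,y_0)$. We will bound $\tau$ independently of $\eps$. Letting $\eps\to0$ then gives $\uM\le C\um$ in $S$, which proves the theorem. The bound is clear if $d(x_0)=\delta_1$, so let $d(x_0)<\delta_1$.

\begin{claim}
There is a $C^2$ map $Y$ near $x_0$, with $Y(x)\in B_x$ and $Y(x_0)=y_0$, such that $DY(x_0)=\kappa O$ with $O$ orthogonal, and
$$|\kappa-1|\le C\eps,\qquad\nabla\uM(y_0)\cdot\Delta Y(x_0)\ge\eps(A-C)|\nabla\uM(y_0)| .$$
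Here $C$ depends neither on $A$ nor on $\eps$.
\end{claim}

With this map, set $v=e^{\eps\varphi}\,\uM\circ Y$. At $x_0$, with $\uM$ and its derivatives evaluated at $y_0$,
\begin{align*}
e^{-\eps\varphi}\L v&\ge\kappa^2\Delta\uM+\nabla\uM\cdot\Delta Y-2\eps\kappa|\nabla\uM|+(\eps A+\lambda)\uM\\
&\ge\kappa^2\beta(y_0)\uM^p+\eps(A-C)\big(|\nabla\uM|+\uM\big).
\end{align*}
We fix $A\ge C$ and obtain $\L v(x_0)\ge c\beta(x_0)v(x_0)^p$. On the other hand, $v\le\tau\um$ near $x_0$ with equality at $x_0$. So $\L v(x_0)\le\tau\L\um(x_0)=\tau^{1-p}\beta(x_0)v(x_0)^p$. Therefore $\tau^{p-1}\le1/c$.
\end{proof}

\begin{proof}[Proof of the Claim]
The point $y_0$ maximises $\uM$ over $B_{x_0}$. If it is an interior point, then $\nabla\uM(y_0)=0$ and we take $Y(x)=x+y_0-x_0$.

Otherwise $y_0=x_0+\eps X(x_0)+\eps\varphi(x_0)e$ with $|e|=1$, and $\nabla\uM(y_0)=|\nabla\uM(y_0)|\,e$. Put
$$P=I+\eps DX(x_0)+\eps\,e\,\nabla\varphi(x_0)^T,\qquad\kappa=|P^Te| .$$
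Since $|P-I|\le C\eps$, we have $|\kappa-1|\le C\eps$, and there is a rotation $O$ with $\kappa O^Te=P^Te$ and $|O-I|\le C\eps$. The matrix $N=(\kappa O-P)/(\eps\varphi(x_0))$ then satisfies $N^Te=0$, and its Hilbert--Schmidt norm $|N|$ is at most $C$. Define
$$\zeta(x)=\frac{e+N(x-x_0)}{|e+N(x-x_0)|},\qquad Y(x)=x+\eps X(x)+\eps\varphi(x)\zeta(x)\in B_x .$$
At $x_0$ we have $D\zeta=N$, and $e\cdot\Delta\zeta=-|N|^2$ because $|\zeta|=1$. Hence $DY(x_0)=P+\eps\varphi(x_0)N=\kappa O$, and
$$e\cdot\Delta Y(x_0)=\eps\big(e\cdot\Delta X+\Delta\varphi-\varphi|N|^2\big)(x_0)\ge\eps(A-C).\qedhere$$
\end{proof}

\end{document}
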